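\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sy}{\mathbb S}
\newcommand{\pl}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\cO}{\overline\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title[Asymptotic solutions in convex domains]{Long-time asymptotic solutions
of nonconvex Hamilton-Jacobi and degenerate parabolic equations with the
Neumann condition in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35B40; Secondary 35F31, 35D40, 35K65}
\keywords{Asymptotic solutions, nonconvex Hamiltonians, degenerate parabolic
equations, Neumann condition, convex domains}

\begin{abstract}
We prove that every solution of $u_t+F(Du,D^2u)=0$ with the homogeneous
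Neumann condition in a bounded, convex, piecewise $C^2$ domain converges
uniformly to an asymptotic solution as $t\to\infty$. The function $F$ is
degenerate elliptic and locally Lipschitz, possibly with a singularity at
$Du=0$. It need not be convex, coercive or nondegenerate in any sense. Among
bounded $C^2$ domains, only the convex ones have this property.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior, as $t\to\infty$, of the solution of
\begin{align}
&u_t+F(Du,D^2u)=0 &&\text{in }\Om\times(0,\infty),\label{eq}\\
&D_\nu u=0 &&\text{on }\pl\Om\times(0,\infty),\label{bc}\\
&u(x,0)=u_0(x) &&\text{for }x\in\cO.\label{ic}
\end{align}
Here $\Om\subset\R^n$ is a bounded domain, $D_\nu$ is the outer normal
derivative and $u_0\in C(\cO)$. The function $F=F(p,X)$ depends on a vector
$p$ and on a matrix $X$ in the space $\Sy^n$ of symmetric matrices, which
carries the operator norm. When $F$ does not depend on $X$, equation
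\eqref{eq} is the Hamilton-Jacobi equation $u_t+H(Du)=0$.

Our assumptions are as follows.

\begin{description}
\setlength{\itemsep}{4pt}
\item[(A1)] $F$ is continuous on $(\R^n\setminus\{0\})\times\Sy^n$, bounded on
bounded sets, and degenerate elliptic: $F(p,X)\ge F(p,Y)$ if $X\le Y$.
\item[(A2)] The limit $c:=\lim_{(p,X)\to(0,0)}F(p,X)$ exists.
\item[(A3)] $F$ is locally Lipschitz continuous on
$(\R^n\setminus\{0\})\times\Sy^n$.
\item[(A4)] $\Om$ is convex and piecewise $C^2$, in the sense that
$\Om=\bigcap_{i=1}^k\{\rho_i<0\}$ for some convex functions
$\rho_1,\dots,\rho_k\in C^2(\R^n)$ with bounded second derivatives.
\end{description}

Condition (A4) holds for every bounded convex $C^2$ domain (see
Section~\ref{s:exist}) and for finite intersections of such domains and
half-spaces. In particular, it holds for convex polytopes.

Solutions are understood in the viscosity sense \cite{CIL}. For $x\in\pl\Om$
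let $N(x)$ be the set of outer unit normals at $x$. At a corner of a convex
domain these are the outer unit normals of all supporting hyperplanes. We put
$N(x)=\emptyset$ for $x\in\Om$. The set $\{(x,\nu):\nu\in N(x)\}$ is compact.
An upper semicontinuous function $u$ is a subsolution of \eqref{eq},
\eqref{bc} if, at every local maximum point $(x,t)\in\cO\times(0,\infty)$ of
$u-\varphi$ with $\varphi\in C^2$,
\[
\varphi_t+F_*(D\varphi,D^2\varphi)\le0\qquad\text{or}\qquad
\nu\cdot D\varphi\le0\ \text{ for some }\nu\in N(x).
\]
Supersolutions are defined symmetrically, with $F^*$ in place of $F_*$. Here
$F_*$ and $F^*$ are the lower and upper semicontinuous envelopes of $F$.

The next statement is standard (cf.\ \cite{Lions,Sato,GS}). We recall its
proof in Section~\ref{s:comp}.

\begin{prop}\label{p:wp}
Assume {\rm(A1)} and {\rm(A2)}, and let $\Om$ be convex. Then
\eqref{eq}--\eqref{ic} has a unique solution $u\in C(\cO\times[0,\infty))$.
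\end{prop}

An asymptotic solution is a function $w(x)-ct$, where $w\in C(\cO)$ solves
\begin{equation}\label{stat}
F(Dw,D^2w)=c\ \text{ in }\Om,\qquad D_\nu w=0\ \text{ on }\pl\Om.
\end{equation}
Constants solve \eqref{stat}, but there may be many other solutions. For
instance, if $F=(|p|-1)_+$ and $\Om$ is convex, every $1$-Lipschitz function is
one. Our main result is the following.

\begin{thm}\label{t:main}
Assume {\rm(A1)--(A4)}, and let $u$ be the solution of
\eqref{eq}--\eqref{ic}. Then there is a solution $w\in C(\cO)$ of \eqref{stat}
such that
\[
\lim_{t\to\infty}\ \max_{x\in\cO}|u(x,t)+ct-w(x)|=0.
\]
\end{thm}

The theorem puts no restriction on the shape of $F$. It applies to every
locally Lipschitz Hamiltonian $H(p)$, to degenerate Isaacs equations with
constant coefficients, and to equations driven by a single eigenvalue of the
Hessian. It also applies to the level-set equation of any motion
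$V=f(\mathbf n,D\mathbf n)$ in which the normal velocity $f$ is degenerate
elliptic, locally Lipschitz and of at most linear growth in the curvatures.
The motion need not have a variational structure.

If $\pl\Om$ contains no line segment, we need no regularity of $\pl\Om$, and
(A3) can be replaced by the following condition.

\begin{description}
\item[(A5)] There is $\Lambda\ge0$ such that
$|F(p,X)-F(p,Y)|\le\Lambda\|X-Y\|$ for all $p\ne0$ and $X,Y\in\Sy^n$.
\end{description}

\begin{thm}\label{t:rate}
Assume {\rm(A1)}, {\rm(A2)} and {\rm(A5)}, and let $\Om$ be strictly convex.
Then the conclusion of Theorem~\ref{t:main} holds. Suppose in addition that
$u_0$ has Lipschitz constant $L_0$ and that, for some $\kappa_0>0$,
\begin{equation}\label{uc}
\nu\cdot(x-y)\ge\kappa_0|x-y|^2\qquad\text{for }x,y\in\cO,\ \nu\in N(x).
\end{equation}
Then there is a constant $C$, depending only on $\Om$, such that
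\begin{equation}\label{rate}
|u(x,t+s)-u(x,t)+cs|\le CL_0\Big(\sqrt{s/t}+s\sqrt{\Lambda/t}\,\Big)
\qquad\text{for }x\in\cO,\ 0<s\le t.
\end{equation}
\end{thm}

With $\Lambda=0$ this covers every continuous Hamiltonian $H(p)$, and the
right-hand side of \eqref{rate} does not depend on $H$.

The convexity of the domain cannot be weakened.

\begin{thm}\label{t:conv}
{\rm(i)} Let $\Om$ be a bounded $C^2$ domain which is not convex. Then there
are $b\in\R^n$ and a Lipschitz function $u_0$ such that the solution of
\eqref{eq}--\eqref{ic} with $F=-b\cdot p$ does not converge uniformly as
$t\to\infty$.

{\rm(ii)} There are a smooth solid torus $\Om\subset\R^3$ and a coercive,
Lipschitz Hamiltonian $H(p)$ for which \eqref{eq}, \eqref{bc} has a smooth
solution that is periodic and nonconstant in $t$.
\end{thm}

Thus \emph{a bounded $C^2$ domain is convex if and only if the conclusion of
Theorem~\ref{t:main} holds in it for all $F$ satisfying {\rm(A1)--(A3)} and all
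$u_0$.}

For periodic Hamilton-Jacobi equations, convergence to asymptotic solutions
was established by Fathi \cite{Fathi}, Namah and Roquejoffre \cite{NR}, Barles
and Souganidis \cite{BS}, and Davini and Siconolfi \cite{DS}. Some structure
condition is necessary there even when $H=H(p)$, since $\sin(x-t)$ solves
$u_t+|u_x+1|-1=0$; see \cite{BS} and also \cite{Panov}. Our starting point is
the work of Ishii \cite{Ishii}. He proved convergence under Neumann type
conditions $D_\gamma u=g$ for convex, coercive Hamiltonians $H(x,p)$ with a
strict convexity property at the critical level. Barles and Mitake \cite{BM}
and Barles, Ishii and Mitake \cite{BIM} admit nonconvex coercive Hamiltonians,
under structure conditions of the kind introduced in \cite{BS,NR}.

For second-order Neumann problems, convergence is known for uniformly
parabolic equations \cite{DaLio,BD,DdS}, for the level-set mean curvature flow
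in convex cylinders \cite{GOS}, and for forced mean curvature flows, by means
of a Lyapunov functional \cite{JKMT}. Degenerate periodic problems are treated
in \cite{CGMT,LN} under convexity-type hypotheses. Each of these results
relies on a special property of the operator. To our knowledge,
Theorems~\ref{t:main} and~\ref{t:rate} are the first for the Neumann problem in
which the geometry of the domain alone forces convergence, and they are new
already for first-order equations. They do not contain the theorem of
\cite{Ishii}, which allows dependence on $x$ and general $\gamma$ and $g$; see
Section~\ref{s:rem}.

The proofs in \cite{BS,DS,Ishii} change the time scale by a factor $1+\la$
and use a convexity-type property of $H$ to control the error. We dilate space
as well, in the spirit of B\'enilan and Crandall \cite{BC}. This leaves
$u_t+H(Du)=0$ invariant. In the second-order case it multiplies the Hessian by
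$1+\la$, which costs only $O(\la^2)$, as in the continuous dependence estimates
of Jakobsen and Karlsen \cite{JK}. The difficulty is at the boundary. The
dilation moves it by $O(\la)$, and this is also the size of the effect that we
must detect. After doubling the variables, convexity absorbs the boundary error
at every pair of points except those joined by a segment in $\pl\Om$. The main
step is to construct a test function that removes the error at these pairs and
changes the interior inequality only by a small multiple of $\la$.

From now on we replace $F$ by $F-c$ and $u$ by $u+ct$, so that $c=0$. When
$\Om$ is convex we assume that $0\in\Om$ and put $R=\max_{\cO}|x|$. Then
$\nu\cdot x>0$ and $\nu\cdot(x-y)\ge0$ for $\nu\in N(x)$ and $y\in\cO$.

Section~\ref{s:comp} contains a comparison result for dilated solutions.
Section~\ref{s:exist} constructs the test function. The three theorems are
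proved in Sections~\ref{s:main}--\ref{s:conv}, and Section~\ref{s:rem} collects
some remarks.

\section{A comparison result}\label{s:comp}

In this section $\Om$ is any bounded convex domain, and (A1) and (A2) hold. We
use the theorem on sums in the following form.

\begin{lem}\label{l:sums}
Let $u$ be a subsolution and $v$ a supersolution of \eqref{eq}, \eqref{bc}.
Let $\alpha>0$, and let $\Phi(x,y)$ and $h(\tau,t)$ be $C^2$ functions. Suppose
that
\[
\alpha u(x,\tau)-v(y,t)-\Phi(x,y)-h(\tau,t)
\]
has a local maximum on $(\cO\times(0,\infty))^2$ at a point where
\begin{equation}\label{strict}
\nu\cdot D_x\Phi>0\ \text{ for all }\nu\in N(x),\qquad
\nu\cdot D_y\Phi>0\ \text{ for all }\nu\in N(y).
\end{equation}
Put $A=D^2\Phi(x,y)$. For each $\kappa>0$ there are $X,Y\in\Sy^n$ such that, at
this point,
\begin{gather}
\alpha^{-1}h_\tau+F_*(\alpha^{-1}D_x\Phi,X)\le0\le-h_t+F^*(-D_y\Phi,Y),
\label{visc}\\
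-\big(\kappa^{-1}+\|A\|+\|D^2h\|\big)I\le
\begin{pmatrix}\alpha X&0\\0&-Y\end{pmatrix}\le A+\kappa A^2.\label{mat}
\end{gather}
\end{lem}

\begin{proof}
Apply \cite[Theorem 3.2]{CIL} on the locally compact set
$\cO\times(0,\infty)$, and let $X$ and $Y$ be the spatial blocks of the
resulting matrices. The Hessian of $\Phi+h$ is block diagonal, with blocks $A$
and $D^2h$. Restricting the matrix inequality to vectors with zero time
components therefore gives \eqref{mat}. The jets provided by that theorem are
limits of jets at nearby points. By \eqref{strict} and the compactness of the
graph of $N$, the boundary alternative eventually fails for the approximating
jets. They therefore satisfy the differential inequalities, and \eqref{visc}
follows in the limit.
\end{proof}

\begin{prop}\label{p:dil}
Let $0\le\la\le1$ and $\mu=1+\la$. Let $\phi\in C^2(\R^n)$ satisfy $D^2\phi=0$
wherever $D\phi=0$. Assume that, for all $x,y\in\cO$,
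\begin{equation}\label{sign}
\begin{aligned}
&\nu\cdot D\phi(x/\mu-y)\ge0\quad\text{for }\nu\in N(x),\\
&\nu\cdot D\phi(x/\mu-y)\le0\quad\text{for }\nu\in N(y).
\end{aligned}
\end{equation}
If $\la=0$, put $E=0$. If $\la>0$, assume {\rm(A5)} and put
$E=\Lambda\la^2\max_{|z|\le2R}\|D^2\phi(z)\|$. Let $u$ be a subsolution and $v$
a supersolution of \eqref{eq}, \eqref{bc}, semicontinuous on
$\cO\times[0,\infty)$, and set
\[
M(t)=\max_{x,y\in\cO}\big\{\mu^{-1}u(x,\mu t)-v(y,t)-\phi(x/\mu-y)\big\}.
\]
Then $M(t)\le M(0)+Et$ for all $t\ge0$.
\end{prop}

\begin{proof}
Suppose that $M(t_0)>M(0)+Et_0$. Fix $T>t_0$, and fix $\ep>0$ with
$M(t_0)-Et_0-\ep/(T-t_0)>M(0)$. For $\beta,\delta>0$ set
\[
\Phi=\phi(x/\mu-y)+\delta(|x|^2+|y|^2),\qquad
h=\frac{(\tau/\mu-t)^2}{\beta}+Et+\frac{\ep}{T-t}.
\]
We maximize $\mu^{-1}u(x,\tau)-v(y,t)-\Phi-h$ over $x,y\in\cO$,
$\tau\in[0,\mu T]$ and $t\in[0,T)$.

For small $\delta$ the maximum exceeds $M(0)$ by a fixed positive amount. At a
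maximum point, therefore, $T-t$ is bounded below and
$\tau/\mu-t=O(\sqrt\beta)$. By semicontinuity, $t$ stays away from $0$ when
$\beta$ is small. We fix $\beta$ so small that $t>0$ and $0<\tau<\mu T$ for all
small $\delta$.

Condition \eqref{strict} follows from \eqref{sign}. We apply
Lemma~\ref{l:sums} with $\alpha=1/\mu$ and a fixed $\kappa$ such that
$2\kappa\|D^2\phi(z)\|\le1$ for $|z|\le2R$. Note that
$\mu h_\tau+h_t\ge E+\ep/T^2$ and that $X,Y$ remain bounded as $\delta\to0$.
Along a subsequence we obtain $z$, $X$ and $Y$ such that, with $p=D\phi(z)$ and
$B=D^2\phi(z)$,
\begin{equation}\label{lim}
E+\frac{\ep}{T^2}\le F^*(p,Y)-F_*(p,X),\qquad
\begin{pmatrix}X/\mu&0\\0&-Y\end{pmatrix}\le A+\kappa A^2.
\end{equation}
Here $A=\Pi^{\rm T}B\,\Pi$, where $\Pi(\xi,\xi')=\xi/\mu-\xi'$.

If $p=0$, then $A=0$ and $X\le0\le Y$. Hence
\[
F^*(0,Y)-F_*(0,X)\le F^*(0,0)-F_*(0,0)=0,
\]
which contradicts \eqref{lim}. If $p\ne0$, we evaluate the matrix inequality on
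$V=(\sqrt\mu\,\xi,\xi)$ with $|\xi|=1$. Since $|\Pi V|\le\la/2$ and
$\|\Pi\|^2\le2$,
\[
(X-Y)\xi\cdot\xi\le\big(\|B\|+2\kappa\|B\|^2\big)\la^2/4\le\la^2\|B\|.
\]
Thus $F(p,Y)-F(p,X)\le E$, which again contradicts \eqref{lim}.
\end{proof}

For $\la=0$ we may take $\phi(z)=K|z|^4$ with any $K>0$. Letting $K\to\infty$
gives the comparison principle
\begin{equation}\label{cp}
u(x,t)-v(x,t)\le\max_{\cO}\big(u(\cdot,0)-v(\cdot,0)\big).
\end{equation}
Given $\delta>0$, choose $K$ such that $u_0(x)-u_0(y)\le\delta+K|x-y|^4$ on
$\cO\times\cO$. For large $C$ and each $y\in\cO$, the functions
$u_0(y)\pm(\delta+K|x-y|^4+Ct)$ are super- and subsolutions, respectively.
Perron's method and \eqref{cp} now yield Proposition~\ref{p:wp}.

Let $u$ be the solution, and write $\|\cdot\|_\infty$ for the supremum norm.
Constants are solutions, so $|u|\le\|u_0\|_\infty$. Proposition~\ref{p:dil}
with $v=u$ shows that, for the same $\delta$ and $K$,
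\begin{equation}\label{mod}
u(x,t)-u(y,t)\le\delta+K|x-y|^4\qquad\text{for }x,y\in\cO,\ t\ge0.
\end{equation}
By \eqref{cp} we also have
$\|u(\cdot,t+s)-u(\cdot,t)\|_\infty\le\|u(\cdot,s)-u_0\|_\infty$. Hence $u$ is
bounded and uniformly continuous on $\cO\times[0,\infty)$.

As in \cite{BS}, asymptotic monotonicity is enough for convergence.

\begin{lem}\label{l:mono}
Suppose that, for every $s>0$,
\begin{equation}\label{mono}
\limsup_{t\to\infty}\ \max_{x\in\cO}\big(u(x,t+s)-u(x,t)\big)\le0.
\end{equation}
Then $u(\cdot,t)$ converges uniformly to a solution of \eqref{stat}.
\end{lem}

\begin{proof}
Choose $t_j\to\infty$ such that $u(x,t_j+t)$ converges locally uniformly on
$\cO\times[0,\infty)$ to a function $U$. This function is a bounded, uniformly
continuous solution of \eqref{eq}, \eqref{bc}. By \eqref{mono} it is
nonincreasing in $t$. So $U(\cdot,t)$ converges uniformly to some
$w\in C(\cO)$, and $w$ solves \eqref{stat} by stability. Taking first $t$ and
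then $j$ large, we can make $\|u(\cdot,t_j+t)-w\|_\infty$ arbitrarily small.
Since $t\mapsto\|u(\cdot,t)-w\|_\infty$ is nonincreasing by \eqref{cp}, it
tends to $0$.
\end{proof}

\section{An existence result}\label{s:exist}

We first check that a bounded convex $C^2$ domain satisfies (A4) with $k=1$.
Its gauge function $j$ is convex, positively homogeneous of degree one, and
$C^2$ away from the origin. Take $\rho_1=\beta\circ j$, where $\beta$ is
smooth, convex, constant on $(-\infty,1/4]$, and equal to $r-1$ for $r\ge3/4$.
Then $\rho_1$ is convex, $D^2\rho_1$ is bounded, and $\Om=\{\rho_1<0\}$.

For a function $f(x,y)$ we write $\nabla f$ and $\nabla^2f$ for the gradient
and the Hessian of $\xi\mapsto f(x+\xi,y+\xi)$ at $\xi=0$. In particular,
$\nabla f=D_xf+D_yf$. The aim of this section is the following theorem.

\begin{thm}\label{t:G}
Assume {\rm(A4)}. Let $\phi(z)=K|z|^4$ with $K>0$, and let $\eta>0$. There is
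$G\in C^2(\R^{2n})$ such that, for all $x,y\in\cO$,
\begin{gather}
|\nabla G+D\phi(x-y)|\le\eta,\qquad\nabla^2G\le\eta I,\label{G1}\\
\nu\cdot D_xG>0\quad\text{if }\nu\in N(x)\text{ and }\nu\cdot(x-y)=0,
\label{G2}\\
\nu\cdot D_yG>0\quad\text{if }\nu\in N(y)\text{ and }\nu\cdot(x-y)=0.
\label{G3}
\end{gather}
\end{thm}

The function $-x\cdot D\phi(x-y)$ satisfies \eqref{G1} with $\eta=0$, but in
general it violates \eqref{G2} or \eqref{G3} by an amount of order one. The
next lemma allows us to change normal derivatives by such an amount with an
arbitrarily small loss in \eqref{G1}.

\begin{lem}\label{l:Q}
Let $\rho\in C^2(\R^n)$ be convex, with $D^2\rho\le LI$ for some $L>0$. Put
\[
Z=\{(x,y)\in\cO\times\cO:\ \rho\text{ is constant on the segment }[x,y]\}.
\]
Then $D\rho(x)=D\rho(y)$ on $Z$. Moreover, for any $\psi\in C(\cO\times\cO)$ and
$\ep>0$ there are $Q\in C^2(\R^{2n})$ and $\zeta:\cO\times\cO\to[0,1]$ such
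that $\zeta=1$ on $Z$ and, on $\cO\times\cO$,
\begin{equation}\label{Q}
|\nabla Q|\le\ep,\qquad\nabla^2Q\le\ep I,\qquad
|D_yQ+\zeta\psi\,D\rho(y)|\le\ep.
\end{equation}
\end{lem}

\begin{proof}
By uniform approximation we may assume that $\psi$ is a polynomial. Write
$\bar x=(x+y)/2$ and define, on $\R^{2n}$,
\[
\theta=\rho(x)-\rho(y),\qquad J=\rho(x)+\rho(y)-2\rho(\bar x),\qquad
S=\sqrt{\theta^2+J^2}.
\]
By convexity, $J\ge0$ and $Z=\{S=0\}\cap(\cO\times\cO)$.

The convex function $f=\rho-D\rho(\bar x)\cdot(\,\cdot\,)$ is minimal at
$\bar x$. Hence
\[
f(\bar x)\le f\big(x-Df(x)/L\big)\le f(x)-|Df(x)|^2/(2L),
\]
and the same holds with $y$ in place of $x$. We have $Df(x)=D_xJ$ and
$Df(y)=D_yJ$, so adding the two inequalities gives
$|D_xJ|^2+|D_yJ|^2\le2LJ$. Since $\nabla\theta=D_xJ-D_yJ$ and
$\nabla J=D_xJ+D_yJ$, it follows that
\begin{equation}\label{coco}
|\nabla\theta|^2+|\nabla J|^2\le4LJ\qquad\text{on }\R^{2n}.
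\end{equation}
In particular $\nabla\theta=D\rho(x)-D\rho(y)$ and $\nabla J$ vanish on $Z$.

Let $(x,y)\in Z$ and $|\xi|=1$. We evaluate $|\nabla\theta|^2\le4LJ$ at
$(x+s\xi,y+s\xi)$, divide by $s^2$ and let $s\to0$. This gives
\[
|\nabla^2\theta\,\xi|^2\le2L\,\nabla^2J\,\xi\cdot\xi\qquad\text{on }Z.
\]
Put
\[
M=2L\|\psi\|_\infty^2/\ep,\qquad P=\psi\theta-MJ,
\]
where the norm is taken over $\cO\times\cO$. On $Z$ we have
\[
\nabla^2P\,\xi\cdot\xi=\psi\,\nabla^2\theta\,\xi\cdot\xi-M\,\nabla^2J\,\xi\cdot\xi
\le\frac\ep4+\frac{\|\psi\|_\infty^2}{\ep}|\nabla^2\theta\,\xi|^2
-M\,\nabla^2J\,\xi\cdot\xi\le\frac\ep4.
\]
Since $P\in C^2$ and $\cO\times\cO$ is compact, for all small
$\delta\in(0,1/2)$ we have
\begin{equation}\label{Pdelta}
\nabla^2P\le\tfrac\ep2I\qquad\text{on }\{S\le\delta\}\cap(\cO\times\cO).
\end{equation}

We now cut off logarithmically. Below, $C$ denotes constants independent of
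$\delta$. Fix $\chi\in C^\infty(\R,[0,1])$ with $\chi=0$ on $(-\infty,1]$ and
$\chi=1$ on $[2,\infty)$. Set $g(r)=\chi(\log r/\log\delta)$ for $r>0$ and
$g(0)=1$. Then $g=1$ on $[0,\delta^2]$, $g=0$ on $[\delta,\infty)$, and
\[
r|g'(r)|+r^2|g''(r)|\le C/|\log\delta|.
\]
Define $\zeta=g(S)$ and $Q=\zeta P$. Both are $C^2$, because $\zeta=1$ near
$\{S=0\}$.

By \eqref{coco} and the bound on $D_yJ$, on $\cO\times\cO$ we have
\[
|P|\le CS,\qquad|\nabla P|+|D_yP+\psi D\rho(y)|\le C\sqrt S.
\]
Where $S>0$ we have $|D_yS|\le C$ and $|\nabla S|\le2\sqrt{LS}$. Moreover,
\[
S\,\nabla^2S=\theta\nabla^2\theta+J\nabla^2J+\nabla\theta\otimes\nabla\theta
+\nabla J\otimes\nabla J-\nabla S\otimes\nabla S,
\]
so that $\|\nabla^2S\|\le C$, again by \eqref{coco}. Now
\begin{align*}
\nabla Q&=\zeta\nabla P+Pg'\nabla S,\qquad\qquad
D_yQ=\zeta D_yP+Pg'D_yS,\\
\nabla^2Q&=\zeta\nabla^2P+g'(\nabla P\otimes\nabla S+\nabla S\otimes\nabla P)
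+Pg''\nabla S\otimes\nabla S+Pg'\nabla^2S,
\end{align*}
and all terms vanish where $S>\delta$. Therefore
\[
|\nabla Q|+|D_yQ+\zeta\psi D\rho(y)|+\|\nabla^2Q-\zeta\nabla^2P\|
\le C\big(\sqrt\delta+|\log\delta|^{-1}\big)
\]
on $\cO\times\cO$. Together with \eqref{Pdelta}, this gives \eqref{Q} for small
$\delta$.
\end{proof}

At a corner several faces are active, and a correction for one face disturbs
the others. We handle this by averaged projections, as in Cimmino's iteration
for linear systems \cite{Cimmino}.

\begin{proof}[Proof of Theorem~\ref{t:G}]
Multiplying each $\rho_i$ by a positive constant, we may assume that
$|D\rho_i|\le1$ on $\cO$. Put
\[
n_i=D\rho_i(y),\qquad
\Sigma_i=\{(x,y)\in\cO\times\cO:\ \rho_i=0\text{ on }[x,y]\}.
\]
On $\Sigma_i$ we have $n_i=D\rho_i(x)$ and $n_i\cdot(x-y)=0$. By convexity we
also have there
\[
n_i\cdot x=n_i\cdot y\ge d,\qquad\text{where }d:=\min_{1\le i\le k}(-\rho_i(0))>0.
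\]

It suffices to find $G$ which satisfies \eqref{G1} and
\begin{equation}\label{Gi}
n_i\cdot D_xG>0,\quad n_i\cdot D_yG>0\qquad\text{on }\Sigma_i,\ \ i=1,\dots,k.
\end{equation}
Indeed, each $\nu\in N(x)$ is a nonnegative combination of the vectors
$D\rho_i(x)$ with $\rho_i(x)=0$; see \cite[\S23]{Rock}. For these $i$ we have
$D\rho_i(x)\cdot(x-y)\ge-\rho_i(y)\ge0$, and $D\rho_i(x)\cdot(x-y)=0$ forces
$(x,y)\in\Sigma_i$. So if $\nu\cdot(x-y)=0$, then $(x,y)\in\Sigma_i$ for every
$i$ with a positive coefficient, and \eqref{G2} follows from \eqref{Gi}. The
same argument gives \eqref{G3}.

Let $G_0=-x\cdot D\phi(x-y)$. Then $\nabla G_0=-D\phi(x-y)$ and
$\nabla^2G_0=0$. Put $B=\max_{\cO\times\cO}|D_yG_0|$ and let $\sigma\in(0,1)$.
Choose an integer $m$ with $k(B^2+2B+3)\le m\sigma^2$, and put $\ep=\sigma/m$.

We define $G_1,\dots,G_m$ inductively. Given $G_j$, put $e_j=D_yG_j$. Let
$Q_{ij}$ and $\zeta_{ij}$ be given by Lemma~\ref{l:Q} for $\rho=\rho_i$,
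$\psi=n_i\cdot e_j$ and this $\ep$, and set
\[
G_{j+1}=G_j+\frac1k\sum_{i=1}^kQ_{ij}.
\]
On $\cO\times\cO$ we then have $|e_{j+1}-\tilde e_j|\le\ep$, where
\[
\tilde e_j=\frac1k\sum_{i=1}^k\big(e_j-\zeta_{ij}(n_i\cdot e_j)n_i\big).
\]
Since $|n_i|\le1$ and $0\le\zeta_{ij}\le1$, Jensen's inequality gives
\[
|\tilde e_j|^2\le|e_j|^2-\frac1k\sum_{i=1}^k\zeta_{ij}(n_i\cdot e_j)^2.
\]
Hence $|\tilde e_j|\le|e_j|\le B+j\ep\le B+1$, and so
$|e_{j+1}|^2\le|\tilde e_j|^2+(2B+3)\ep$. We sum over $j$ and use that
$\zeta_{ij}=1$ on $\Sigma_i$. This yields
\[
\frac1m\sum_{j=0}^{m-1}(n_i\cdot e_j)^2\le\frac km(B^2+2B+3)\le\sigma^2
\qquad\text{on }\Sigma_i.
\]

Consequently $\bar G=\frac1m\sum_{j=0}^{m-1}G_j$ satisfies
$|n_i\cdot D_y\bar G|\le\sigma$ on $\Sigma_i$. By \eqref{Q} it also satisfies
\[
|\nabla\bar G+D\phi(x-y)|\le\sigma,\qquad\nabla^2\bar G\le\sigma I
\qquad\text{on }\cO\times\cO.
\]
On $\Sigma_i$ we have $n_i\cdot D\phi(x-y)=0$, and therefore
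$|n_i\cdot D_x\bar G|\le2\sigma$. The function
\[
G=\bar G+\frac{2\sigma}{d}\big(|x|^2+|y|^2\big)
\]
thus satisfies \eqref{Gi}. It satisfies \eqref{G1} as soon as
$\sigma\big(1+8(1+R)/d\big)\le\eta$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Fix $a,\delta\in(0,1]$. We show that there is $T>0$ such that
\begin{equation}\label{goal}
u(x,\tau)-u(x,t)\le a(\tau-t)+\delta\qquad\text{for }x\in\cO,\ \tau\ge t\ge T.
\end{equation}
Since $a$ and $\delta$ are arbitrary, this implies \eqref{mono}, and the theorem
then follows from Lemma~\ref{l:mono}.

We begin by choosing the constants. By \eqref{mod} there is $K>0$ such that,
with $\phi(z)=K|z|^4$,
\begin{equation}\label{mod2}
u(x,t)-u(y,t)\le\delta/2+\phi(x-y)\qquad\text{for }x,y\in\cO,\ t\ge0.
\end{equation}
By (A2) there are $\sigma\in(0,1)$ and $r>0$ such that
\begin{equation}\label{sig}
\begin{aligned}
&F_*(p,\sigma I)\ge-a/2&&\text{for }|p|\le\sigma,\\
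&|D\phi(z)|+\|D^2\phi(z)\|\le\sigma/16&&\text{for }|z|\le r.
\end{aligned}
\end{equation}
Put
\[
C_1=1+2\max_{|z|\le2R}\big(|D\phi(z)|+\|D^2\phi(z)\|\big),\qquad
C_2=2(2+C_1+C_1^2).
\]
By (A3), $F$ has a Lipschitz constant $\Lambda_1\ge1$, with respect to the norm
$|p|+\|X\|$, on the compact set
\[
\mathcal K=\{(p,X):\ 2Kr^3\le|p|\le C_2,\ \|X\|\le C_2\}.
\]
Let $G$ be given by Theorem~\ref{t:G} with $\eta=a/(8\Lambda_1)$. Note that
$\mathcal K$ was fixed before $G$. Below, $C$ denotes constants that depend
only on $K$, $R$ and $G$.

For $\la\in(0,1/2]$ put
\[
\Phi(x,y)=\phi(x-y)+\la G(x,y).
\]
On the compact set of triples $(x,y,\nu)$ with $y\in\cO$ and $\nu\in N(x)$, the
function $\nu\cdot D\phi(x-y)$ is nonnegative. Where it vanishes,
$\nu\cdot D_xG>0$ by \eqref{G2}. Hence $\nu\cdot D_x\Phi>0$ on the whole set
when $\la$ is small. The same argument, with \eqref{G3}, applies to $y$. Thus
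for small $\la$ condition \eqref{strict} holds at every point of
$\cO\times\cO$. We also take $\la$ so small that, on $\cO\times\cO$,
\begin{equation}\label{small}
\la\big(\|u_0\|_\infty+|G|\big)\le\delta/4,\qquad
\la\big(|DG|+\|D^2G\|\big)\le\min\{\sigma/16,\,2Kr^3\}.
\end{equation}
We claim that, for all sufficiently small $\la$, \eqref{goal} holds with
\[
T=1+\frac{2(2\|u_0\|_\infty+1)}{a\la}.
\]

Suppose instead that \eqref{goal} fails at $(x_0,\tau_0,t_0)$, where
$\tau_0\ge t_0\ge T$. Set
\[
\chi(t)=\frac{a\la}2\Big(\sqrt{1+(t-t_0)^2}-1\Big),\qquad
h(\tau,t)=a(\tau-t)+\chi(t).
\]
Then $|\chi'|\le a\la/2$, $0\le\chi''\le1$ and
$\chi(0)\ge2\|u_0\|_\infty+1$. Consider
\[
\Psi=(1-\la)u(x,\tau)-u(y,t)-\Phi(x,y)-h(\tau,t)
\qquad\text{for }x,y\in\cO,\ \tau\ge t\ge0.
\]
Since $h\to\infty$ as $\tau\to\infty$ in this region, $\Psi$ attains its
maximum. Evaluating at $x=y=x_0$, $\tau=\tau_0$, $t=t_0$ and using
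\eqref{small}, we see that the maximum is larger than $3\delta/4$. If $\tau=t$,
then $\Psi\le3\delta/4$ by \eqref{mod2} and \eqref{small}. If $t=0$, then
$\Psi<0$. So the maximum is attained at a point with $\tau>t>0$.

At this point we apply Lemma~\ref{l:sums} with $v=u$, $\alpha=1-\la$ and
$\kappa=1$. Write $z=x-y$ and
\[
p=\frac{D\phi(z)+\la D_xG}{1-\la},\qquad q=D\phi(z)-\la D_yG,\qquad
A=A_0+\la D^2G.
\]
Here $A_0$ is the Hessian of $(x,y)\mapsto\phi(x-y)$, so that
$\|A_0\|=2\|D^2\phi(z)\|$. We obtain $X$ and $Y$ which satisfy \eqref{mat} and
\begin{equation}\label{two}
\frac a{1-\la}+F_*(p,X)\le0\le a-\chi'(t)+F^*(q,Y).
\end{equation}

We first show that $|z|>r$. Otherwise \eqref{sig} and \eqref{small} give
$|p|\le\sigma$ and $\|A\|\le3\sigma/16$. Then $X\le\sigma I$ by \eqref{mat}, and
so $F_*(p,X)\ge F_*(p,\sigma I)\ge-a/2$. This contradicts the first inequality
in \eqref{two}.

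It follows that $|D\phi(z)|\ge4Kr^3$, and by \eqref{small} both $|p|$ and $|q|$
lie between $2Kr^3$ and $C_2$. Also $\|A\|\le C_1$, so that $\|Y\|\le C_2/2$ by
\eqref{mat}. By \eqref{G1},
\begin{equation}\label{pq}
|p-q|\le\la|D\phi(z)+\nabla G|+C\la^2\le\eta\la+C\la^2.
\end{equation}

Next let $|\xi|=1$ and $V=\big((1-\la)^{-1/2}\xi,\xi\big)$. Then
$V=(\xi,\xi)+V_1$ with $|V_1|\le\la$, and $A_0(\xi,\xi)=0$. Hence
$|AV|\le C\la$ and
\[
AV\cdot V=A_0V_1\cdot V_1+\la\,D^2G\,V\cdot V
\le\la\,\nabla^2G\,\xi\cdot\xi+C\la^2.
\]
Evaluating \eqref{mat} on $V$ and using \eqref{G1}, we get
\begin{equation}\label{XY}
X\le Y':=Y+(\eta\la+C\la^2)I.
\end{equation}
For small $\la$, both $(q,Y)$ and $(p,Y')$ belong to $\mathcal K$. We combine
\eqref{two}, \eqref{pq} and \eqref{XY} with the degenerate ellipticity of $F$
to find
\begin{align*}
\frac{a\la}2\le\frac a{1-\la}-a+\chi'(t)
&\le F(q,Y)-F(p,X)\le F(q,Y)-F(p,Y')\\
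&\le2\Lambda_1(\eta\la+C\la^2)=\frac{a\la}4+2\Lambda_1C\la^2.
\end{align*}
This is impossible if $\la<a/(8\Lambda_1C)$. None of the smallness conditions
on $\la$ depends on $(x_0,\tau_0,t_0)$. So the claim holds, and the theorem is
proved.\qed

\section{Proof of Theorem \ref{t:rate}}\label{s:rate}

Let $0<s\le t$, and put $\la=s/t$ and $\mu=1+\la$. Define
\[
r_0=\max\{|x-y|:\ x,y\in\cO,\ \nu\in N(x),\ \nu\cdot(x-y)\le\la R\},\qquad
r=r_0+\la R.
\]
By strict convexity and compactness, $r\to0$ as $\la\to0$. Under \eqref{uc} we
have $r\le\sqrt{\la R/\kappa_0}+\la R$.

Given $K>0$, choose $f\in C^2([0,\infty))$ with $f=0$ on $[0,r]$,
$0<f''\le K$ on $(r,\infty)$, and $f''=K$ on $[2r,\infty)$. Put
$\phi(z)=f(|z|)$. Then
\[
\|D^2\phi\|\le K,\qquad\phi(z)\ge\tfrac K2(|z|-2r)_+^2,
\]
and $D^2\phi=0$ wherever $D\phi=0$.

We check \eqref{sign}. Let $x,y\in\cO$ and $z=x/\mu-y$, so that
$|z-(x-y)|\le\la R$. If $|z|\le r$, then $D\phi(z)=0$. If $|z|>r$, then
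$|x-y|>r_0$. In that case $\nu\cdot z>0$ for $\nu\in N(x)$ and $\nu\cdot z<0$
for $\nu\in N(y)$, by the definition of $r_0$. Thus \eqref{sign} holds, and
Proposition~\ref{p:dil} applies with $v=u$ and $E\le\Lambda K\la^2$.

Let $\omega$ be a bounded modulus of continuity of $u_0$. Since
$|x-y|\le3r+(|z|-2r)_+$,
\[
M(0)\le\la\|u_0\|_\infty+\sup_{\varrho\ge0}
\big\{\omega(3r+\varrho)-K\varrho^2/2\big\}.
\]
For $y=x$ we have $|z|\le r$, and so $\phi(z)=0$. As $\mu t=t+s$, we conclude
that
\begin{equation}\label{est}
u(x,t+s)-u(x,t)\le\frac{2s}t\|u_0\|_\infty
+\sup_{\varrho\ge0}\Big\{\omega(3r+\varrho)-\frac{K\varrho^2}2\Big\}
+\frac{\Lambda Ks^2}t.
\end{equation}
Keeping $s$ fixed, we let first $t\to\infty$ and then $K\to\infty$. This gives
\eqref{mono}, and convergence follows from Lemma~\ref{l:mono}.

Now assume \eqref{uc} and let $u_0$ have Lipschitz constant $L_0$. Subtracting
a constant, we may assume that $\|u_0\|_\infty\le L_0R$. The supremum in
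\eqref{est} is at most $3L_0r+L_0^2/(2K)$. Taking the infimum over $K$, we get
\[
u(x,t+s)-u(x,t)\le L_0\big(2R\la+3r+s\sqrt{2\Lambda/t}\,\big).
\]
The same bound holds for $-u$, which solves the problem with $-F(-p,-X)$ in
place of $F$. This proves \eqref{rate}.\qed

\section{Proof of Theorem \ref{t:conv}}\label{s:conv}

\begin{proof}[Proof of {\rm(i)}]
Write $\nu(x)$ for the outer unit normal. If the shape operator $D\nu$ were
nonnegative at every point of $\pl\Om$, then $\Om$ would be locally convex, and
hence convex by Tietze's theorem \cite{Tietze}. So $D\nu(x_0)$ has a negative
eigenvalue at some $x_0\in\pl\Om$. Put
\[
b=\nu(x_0),\qquad u_0(x)=|x-x_0|,\qquad V(x)=b-(b\cdot\nu(x))\,\nu(x).
\]
Let $u\in C(\cO\times[0,\infty))$ be the solution of $u_t-b\cdot Du=0$,
\eqref{bc}, \eqref{ic}; for its existence see \cite{Lions,GS}. The field $V$ is
$C^1$ and tangent to $\pl\Om$. Let $\Xi_t$ be its flow on $\pl\Om$. We claim
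that, for $\bar x\in\pl\Om$ and $T>0$,
\begin{equation}\label{char}
u(\bar x,T)=u_0(\Xi_T(\bar x))\qquad\text{if }\
b\cdot\nu(\Xi_t(\bar x))\ge0\ \text{ for }0\le t\le T.
\end{equation}

Take $\rho\in C^2(\R^n)$ with $\rho\le0$ on $\cO$, and with $\rho=0$ and
$D\rho=\nu$ on $\pl\Om$. By Taylor's formula there is $C_0$ such that
\[
\nu(\xi)\cdot(x-\xi)\le C_0|x-\xi|^2\qquad\text{for }\xi\in\pl\Om,\ x\in\cO.
\]
Let $\xi(t)=\Xi_{T-t}(\bar x)$. Then $\dot\xi+b=l\,\nu(\xi)$ with $0\le l\le1$.
Put $C_1=1+\max_{\cO}|D\rho|$ and
\[
\varphi(x,t)=e^{2C_0(C_1t+\rho(x))}\,|x-\xi(t)|^2.
\]
Then $D_\nu\varphi\ge0$ on $\pl\Om$. On $\cO$ we have
\[
\varphi_t-b\cdot D\varphi=2e^{2C_0(C_1t+\rho)}
\big[C_0(C_1-b\cdot D\rho)|x-\xi|^2-l\,\nu(\xi)\cdot(x-\xi)\big]\ge0.
\]
By the definition of subsolution, for $K,\ep>0$ the function
\[
u-K\varphi-\ep\big(\rho+C_1t+(T-t)^{-1}\big)
\]
can attain its maximum over $\cO\times[0,T)$ only at $t=0$. Letting $\ep\to0$,
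and then evaluating at $x=\xi(t)$ with $t\to T$, we get
\[
u(\bar x,T)\le\max_{\cO}\big(u_0-K\varphi(\cdot,0)\big).
\]
As $K\to\infty$, the right-hand side tends to $u_0(\xi(0))$. The same argument
applies to $-u$, and \eqref{char} follows.

The point $x_0$ is an equilibrium of $V$. The linearization of $V$ there is
$-D\nu(x_0)$, which has a positive eigenvalue. So $x_0$ is unstable in the
sense of Lyapunov. Hence there are $r>0$, points $x_j\to x_0$ on $\pl\Om$ and
times $t_j\to\infty$ such that $b\cdot\nu>0$ on
$\pl\Om\cap\overline B_r(x_0)$ and $t_j$ is the first time at which
$|\Xi_t(x_j)-x_0|=r$. By \eqref{char},
\[
u(x_j,t_j)=r,\qquad u(x_0,t_j)=0.
\]
This rules out uniform convergence.
\end{proof}

The example in (ii) is a wave which travels along a closed curve without
antiparallel tangents. Such curves are related to the skew loops of \cite{GSo}.

\begin{proof}[Proof of {\rm(ii)}]
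We first define the Hamiltonian. Let
\[
P_0=(0,0,1),\qquad P_1=(2,0,2),\qquad P_2=(6,0,-1).
\]
Let $\Gamma$ be the union of the broken line $P_0P_1P_2$ and its rotations by
$2\pi/3$ and $4\pi/3$ about the $x_3$-axis. Radial projection maps $\Gamma$
one-to-one onto three meridian arcs of the unit sphere. Their union is disjoint
from its antipodal image. The function
\[
\pm P/|P|\longmapsto\pm1/|P|\qquad(P\in\Gamma)
\]
is therefore well defined and Lipschitz. We extend it to a Lipschitz function
on the sphere, take the odd part, and extend homogeneously. This gives a
Lipschitz function $H_0$ on $\R^3$ with
\begin{equation}\label{H0}
H_0(sP)=s\qquad\text{for }s\in\R,\ P\in\Gamma.
\end{equation}

Next we construct a gradient field with values in $\Gamma$ and with closed
orbits. Let $(P,P')$ be one of the pairs
\begin{equation}\label{pairs}
(P_0,P_1),\qquad(P_1,P_2),\qquad(P_2,P_1),\qquad(P_1,P_0).
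\end{equation}
Put $e=P_1-P_0$ for the first and last pair, and $e=P_2-P_1$ for the other two.
In each case $e$ is parallel to $P'-P$, and $e\cdot Q>0$ for all $Q\in[P,P']$.
Fix $\beta\in C^\infty(\R,[0,1])$ with $\beta=0$ on $(-\infty,0]$ and $\beta=1$
on $[1,\infty)$. For $a\in\R^3$, we call the vector field
\[
x\longmapsto P+\beta\big(e\cdot(x-a)\big)(P'-P)
\]
a \emph{bend}. It is a gradient, and its values lie in $\Gamma$. Its orbits
enter the slab $\{0\le e\cdot(x-a)\le1\}$ with velocity $P$ and leave it with
velocity $P'$. A bend is invariant under translations in $e^\perp$. So it sends
incoming lines to outgoing lines by an affine map, whose linear part is the
natural isomorphism
\[
\R^3/\R P\ \cong\ e^\perp\ \cong\ \R^3/\R P'.
\]
The linear parts for $(P,P')$ and $(P',P)$ are inverse to each other.

Start from the origin with velocity $P_0$ and pass through the four bends
\eqref{pairs} in order, with straight pieces of positive length before, between
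and after them. If the first piece is long, we can choose the length of the
descending piece, whose velocity is $P_2$, so that the arc ends at height $0$.
The arc lies in the plane $x_2=0$. It begins and ends with upward vertical
segments, and $x_1$ increases strictly between them. The arc and suitable
translates of its two rotations therefore form a smooth, embedded, closed curve
$\mathcal C$ lying over an equilateral triangle.

On a thin tubular neighborhood of $\mathcal C$, the bends and the constant
fields fit together into a smooth curl-free field $W$ with values in $\Gamma$.
The curve $\mathcal C$ is a periodic orbit of $W$. The return map of $W$ to the
horizontal plane near the origin is affine and fixes the origin. Its linear
part is the identity, because the linear parts of the bends cancel in pairs.
So the return map is the identity. The orbits through a small open horizontal
disc thus fill a smooth solid torus $\Om$, and $W\cdot\nu=0$ on $\pl\Om$.

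On $\cO$ we have $W=D\Theta$, where $\Theta$ is defined modulo
$\ell=\int_{\mathcal C}W\cdot dx>0$. Set
\[
u(x,t)=\sin\big(2\pi(\Theta(x)-t)/\ell\big).
\]
Then $Du=-u_tW$. Hence $D_\nu u=0$ on $\pl\Om$, and $u_t+H_0(Du)=0$ by
\eqref{H0}. For large $M$, the Hamiltonian $H(p)=H_0(p)+M(|p|-M)_+$ is coercive
and coincides with $H_0$ on the range of $Du$. This completes the proof.
\end{proof}

\section{Remarks on asymptotic solutions}\label{s:rem}

Theorem~\ref{t:main} fails if $F$ is allowed to depend on $x$, even for convex,
coercive Hamiltonians in the unit disc. Let
\[
H(x,p)=x_1p_2-x_2p_1+2(|p|-1)_+,
\]
and let $f\in C_c^\infty((0,1))$ be nonzero and small in $C^1$. In polar
coordinates $(r,\vartheta)$, the function $f(r)\cos(\vartheta-t)$ is a
time-periodic solution of the Neumann problem. So a structure condition on the
Hamiltonian, such as those in \cite{Ishii,BM}, cannot be dropped for
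$x$-dependent equations.

Some oblique and inhomogeneous boundary conditions reduce to \eqref{bc}. Let
$\Om$ be a bounded convex $C^2$ domain, and let $F$ be degenerate elliptic and
locally Lipschitz on $\R^n\times\Sy^n$. Let $B\in\Sy^n$ be positive definite and
let $p_0\in\R^n$. Consider \eqref{eq} with the condition
\[
D_\gamma u=g,\qquad\text{where }\gamma=B\nu,\quad g=\gamma\cdot p_0.
\]
The function $u(B^{1/2}y,t)-p_0\cdot B^{1/2}y$ solves a problem of the form
\eqref{eq}, \eqref{bc} in the convex domain $B^{-1/2}\Om$. By
Theorem~\ref{t:main}, $u(\cdot,t)+F(p_0,0)\,t$ converges uniformly as
$t\to\infty$. We make no claim for general $\gamma$ and $g$.

Finally, the proof of Theorem~\ref{t:main} uses the regularity in (A4) only
through Theorem~\ref{t:G}. We do not know whether convergence holds in every
bounded convex domain. By Theorem~\ref{t:rate}, for operators satisfying (A5)
the only remaining case is that of domains which violate (A4) and whose
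boundary contains a line segment, together with operators violating (A3) in
domains which are not strictly convex.

\end{document}
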